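\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\CT}{\mathcal{C}}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{A characterisation of simply connected Rubel domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A plane domain is a Rubel domain if each unbounded holomorphic function on it tends to infinity, together with all its derivatives, along some sequence. Langley asked for necessary or sufficient conditions for this property. For simply connected domains we give a geometric condition that is both. It is a weak form of the John condition, and it allows an outward cusp of width $\varphi(x)$ exactly when $\varphi(x)\ge cx/\log\log(1/x)$. We also answer a question of MacMahon: the first three derivatives decide whether a simply connected domain is a Rubel domain, but no finite number of derivatives does so for general domains.
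\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega\subset\C$ be a bounded domain and let $k\ge1$. We say that $\Omega$ is in the \emph{class $\RR_k$} if, for each unbounded holomorphic function $f$ on $\Omega$, there is a sequence of points along which $f,f',\dots,f^{(k)}$ all tend to infinity. Equivalently, $\Omega\in\RR_k$ if every holomorphic function $f$ such that
\begin{equation}\label{min}
\min_{0\le j\le k}|f^{(j)}(z)|\le1,\quad\text{for }z\in\Omega,
\end{equation}
is bounded. We call $\Omega$ a \emph{Rubel domain} if the sequence can always be chosen to serve for all derivatives at once. By a diagonal argument, this happens if and only if $\Omega$ lies in every class $\RR_k$. No unbounded domain has any of these properties, as $f(z)=z$ shows.

In 1984 Langley and Rubel \cite{LR} asked whether the unit disc $\D$ has this property. The following more general problem, due to Langley, is Problem~1.45 in Hayman's collection \cite{HL}.

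\begin{question}\label{q1}
What conditions are necessary, or sufficient, for a bounded domain to be a Rubel domain?
\end{question}

The known sufficient conditions come from the work of Gordon \cite{Gordon}, for the disc, and Hinchliffe \cite{Hinchliffe}.

\begin{theoremA}
The unit disc is a Rubel domain, and so is every bounded quasidisc.
\end{theoremA}

Hinchliffe's method applies to a wider class of domains without outward cusps; see the discussion of John domains in \cite[Section 1]{MacMahon}. In the other direction, MacMahon recently proved the following \cite[Theorems 1.1 and 1.3]{MacMahon}.

\begin{theoremB}
A simply connected domain is in $\RR_1$ if and only if it has finite diameter in its interior path metric. There is a simply connected domain in $\RR_1\setminus\RR_3$.
\end{theoremB}

This left the classes $\RR_k$, $k\ge3$, undetermined, even for simply connected domains, and MacMahon asked the following \cite[Section 6]{MacMahon}.

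\begin{question}\label{q2}
Do the classes $\RR_k$, $k\ge3$, coincide? Do they have a geometric description?
\end{question}

Our main result answers both questions for simply connected domains. To state it we need some terminology. Suppose that $\Omega$ is simply connected, and let $\rho$ be its hyperbolic distance, with curvature $-1$. Let $D$ be a disc with centre $a$ and radius $r<1/e$. A \emph{splitting} of $\Omega$ by $D$ is a partition of $\Omega\setminus\overline D$ into two non-empty open sets $A$ and $B$. Its \emph{depth} is
\[
\frac1r\min\Big\{\sup_{z\in A}|z-a|,\ \sup_{z\in B}|z-a|\Big\}.
\]
We call the splitting a \emph{bottleneck} if
\[
\rho(z,z')\ge\log\log\frac1r,\quad\text{for all }z\in A\text{ and }z'\in B.
\]

\begin{theorem}\label{main}
Suppose that $\Omega$ is a bounded simply connected domain and that $m\ge3$. Then the following are equivalent.
\begin{enumerate}[(a)]
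\item The domain $\Omega$ is a Rubel domain.
\item For each unbounded holomorphic function $f$ on $\Omega$, there is a sequence along which both $f$ and $f^{(m)}$ tend to infinity.
\item The depths of the bottlenecks of $\Omega$ are bounded.
\end{enumerate}
In particular, a simply connected domain in $\RR_3$ is a Rubel domain.
\end{theorem}

In a John domain the depths of \emph{all} splittings are bounded; see Section~\ref{S5}. Condition (c) is strictly weaker, as our next result shows. Let $\varphi$ be a $1$-Lipschitz function on $[0,2]$, strictly increasing on $[0,1]$, with $\varphi(0)=0$ and $\varphi(2-x)=\varphi(x)$, and put
\[
\Omega_\varphi=\{x+iy:0<x<2,\ |y|<\varphi(x)\}.
\]

\begin{theorem}\label{cusp}
The domain $\Omega_\varphi$ is always in $\RR_2$. It is a Rubel domain if and only if
\begin{equation}\label{cuspcond}
\liminf_{x\to0}\frac{\varphi(x)}{x}\log\log\frac1x>0.
\end{equation}
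\end{theorem}

So the number $3$ in Theorem~\ref{main} cannot be lowered. Also, a cusp like that between two tangent circles already takes a domain out of $\RR_3$, which answers another question in \cite[Section 6]{MacMahon}.

Without simple connectivity, the first part of Question~\ref{q2} has the opposite answer.

\begin{theorem}\label{strict}
For each $k\ge1$ there is a bounded domain in $\RR_k\setminus\RR_{k+1}$. For $k=1$ it can be taken to be simply connected.
\end{theorem}

Our approach has parallels with two ideas in the work of Barth, Rippon and Sixsmith \cite{BRS} on the MacLane class. To compare a function with its derivative, they start from points at which $f$ is large and $f'$ is not. They then control $f$ along suitable curves by an integration by parts that goes back to MacLane \cite{MacLane}; see \cite[Lemma 4]{BRS}. We use Taylor's formula, a higher order analogue of this calculation, to carry the Taylor polynomial of $f$ from a point where $f$ is large to the centre of the domain. Only a deep bottleneck can prevent this.

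To construct examples, they follow Bishop \cite{Bishop} in prescribing a model function on certain tracts, keeping the function bounded elsewhere, and correcting the resulting interpolation \cite[Theorem 8]{BRS}. We do something similar on the far sides of bottlenecks. Since we must control derivatives up to the boundary, our corrections are Cauchy transforms rather than quasiconformal maps. Our models are quadratic polynomials, as in MacMahon's example in Theorem~B.

\begin{remarks}\mbox{}
\begin{enumerate}
\item It is stated in the preprint \cite[Theorem 1.4]{MacMahon} that $\RR_1=\RR_2$. Theorem~\ref{strict} shows that this is not the case. The argument given there estimates $|f''|$ from below by the second derivative of $\re f$ along a curve, but that derivative also contains a curvature term. Our proofs do not use results from \cite{MacMahon}.
\item We do not obtain a characterisation of multiply connected Rubel domains. The proof of Theorem~\ref{strict} suggests that one would have to consider splittings by several discs at once.
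\end{enumerate}
\end{remarks}

\subsection*{Structure}
In Theorem~\ref{main}, it is clear that (a) implies (b). We prove that (c) implies (a) in Section~\ref{S2}, apart from two geometric lemmas which are proved in Section~\ref{S3}. We prove that (b) implies (c) in Section~\ref{S4}. Theorems~\ref{cusp} and~\ref{strict} are proved in Section~\ref{S5}.

\subsection*{Notation}
We write $D(a,r)$ for an open disc, and $KD=D(a,Kr)$ if $D=D(a,r)$. We put $\delta(z)=\dist(z,\partial\Omega)$, for $z\in\C$. The letters $C$ and $c$ denote positive constants, which may change from line to line.

In Sections~\ref{S2}--\ref{S4}, $\Omega$ is bounded and simply connected, and $[x,y]$ is the hyperbolic geodesic segment from $x$ to $y$. By Koebe's theorem and the Schwarz lemma, the density of $\rho$ lies between $1/(2\delta)$ and $2/\delta$. Integrating the lower bound gives
\begin{equation}\label{koebe}
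|x-y|\le\delta(x)\big(e^{2\rho(x,y)}-1\big)\quad\text{and}\quad\delta(y)\le\delta(x)e^{2\rho(x,y)},\quad\text{for }x,y\in\Omega.
\end{equation}
If there is a splitting by a disc $D$ of radius $r$, then $\overline D$ meets $\partial\Omega$, and so $\delta\le2r$ on $\overline D$.

\section{Proof of the first part of Theorem~\ref{main}}\label{S2}
In this section we show that (c) implies (a). We prove a quantitative statement, which is needed again in Section~\ref{S5}. Fix $k\ge1$ and a point $z_*\in\Omega$. For a holomorphic function $f$ on $\Omega$ and $x\in\Omega$, we put
\[
P_x(z)=\sum_{j=0}^{k-1}\frac{f^{(j)}(x)}{j!}(z-x)^j\quad\text{and}\quad q(x)=\delta(x)^k|f^{(k)}(x)|.
\]

\begin{theorem}\label{quant}
Suppose that the bottlenecks of $\Omega$ have bounded depth. Then there is a constant $C$, depending only on $\Omega$, $k$ and $z_*$, such that every holomorphic function $f$ satisfying \eqref{min} also satisfies
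\[
\min\{|f(w)|,\ |f(w)-P_{z_*}(w)|\}\le C,\quad\text{for }w\in\Omega.
\]
\end{theorem}

Since $P_{z_*}$ is bounded on $\Omega$, Theorem~\ref{quant} shows that $\Omega\in\RR_k$ for every $k$. So (c) implies (a).

The proof of Theorem~\ref{quant} uses five lemmas. The first two contain all the geometry, and we postpone their proofs. In both, the bottlenecks of $\Omega$ are assumed to have bounded depth.

\begin{lemma}\label{john}
There exist $C,\delta_0>0$ such that, if $z\in[x,y]$ and $\delta(z)\le\delta_0$, then
\[
\min\{|x-z|,|y-z|\}\le C\delta(z)\log\frac1{\delta(z)}.
\]
\end{lemma}

\begin{lemma}\label{chain}
For each $\eps\in(0,1)$ there exist $\eps',r_*\in(0,1)$ with the following property. Suppose that $0<r\le r_*$ and put $L=2\log(1/r)$. Suppose that $[x,y]\subset\overline{D(w,4r)}$, that $\delta\ge r/L^2$ on $[x,y]$, and that $Z\subset\C$ is a set of at most $k$ points, each at distance at least $\eps r$ from $x$ and from $y$. Then there are points $x=u_0,u_1,\dots,u_p=y$ in $\Omega\cap D(w,5r)$, with $p\le L^{11}$, such that, for all $i$,
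\[
\rho(u_i,u_{i+1})\le\log L,\qquad\delta(u_i)\ge r/L^5,\qquad\dist(u_i,Z)\ge\eps'r.
\]
\end{lemma}

The next lemma is a local form of Gordon's theorem, which we prove by a standard rescaling argument.

\begin{lemma}\label{local}
For each $n\ge0$ there is a constant $C_n$ such that, if $f$ is holomorphic and $\min_{0\le j\le n}r^j|f^{(j)}|\le1$ in $D(a,r)$, then $r^n|f^{(n)}(a)|\le C_n$.
\end{lemma}

\begin{proof}
We can assume that $n\ge1$ and $D(a,r)=\D$. Suppose that functions $f_\nu$ satisfy the hypothesis and that $f_\nu^{(n)}(0)\to\infty$. Let $a_\nu$ maximise $(\frac12-|z|)^n|f_\nu^{(n)}(z)|$ on $|z|\le\frac12$, and put $r_\nu=\frac12(\frac12-|a_\nu|)$. Then $M_\nu=r_\nu^n|f_\nu^{(n)}(a_\nu)|\to\infty$. The functions $F_\nu(z)=f_\nu(a_\nu+r_\nu z)/M_\nu$ satisfy $|F_\nu^{(n)}(0)|=1$ and, in $\D$,
\[
|F_\nu^{(n)}|\le2^n\quad\text{and}\quad\min_{0\le j\le n}|F_\nu^{(j)}|\le1/M_\nu.
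\]
Passing to a subsequence, we have $F_\nu^{(n)}\to H\not\equiv0$ locally uniformly.

For $j<n$, the function $F_\nu^{(j)}$ is the sum of a convergent sequence of primitives of $F_\nu^{(n)}$ and a polynomial of degree less than $n-j$. Along a further subsequence, these polynomials either converge or tend to infinity outside a finite set. In the first case the limit of $F_\nu^{(j)}$ is not identically zero, because one of its derivatives is $H$. Hence there is a point $z\in\D$ such that $\liminf_\nu|F_\nu^{(j)}(z)|>0$ for every $j\le n$. This is a contradiction.
\end{proof}

From now on in this section $f$ satisfies \eqref{min}, and all constants are independent of $f$. Since $\Omega$ is bounded, Lemma~\ref{local} and Taylor's theorem give
\begin{equation}\label{apriori}
q(x)\le C\quad\text{and}\quad|f-P_x|\le C\ \text{ in }D(x,\delta(x)/2),\quad\text{for }x\in\Omega.
\end{equation}

The identity in the next lemma, with $k=2$ and $z=0$, is the integration by parts in \cite[Lemma 4]{BRS}.

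\begin{lemma}\label{parts}
If $\Gamma$ is a smooth curve in $\Omega$ from $x$ to $y$, and $z\in\C$, then
\[
P_y(z)-P_x(z)=\frac1{(k-1)!}\int_\Gamma(z-u)^{k-1}\,df^{(k-1)}(u).
\]
Hence, with $d\rho$ denoting hyperbolic arc length,
\begin{equation}\label{transport}
|P_y(z)-P_x(z)|\le2\int_\Gamma q(u)\Big(\frac{|z-u|}{\delta(u)}\Big)^{k-1}d\rho(u).
\end{equation}
\end{lemma}

\begin{proof}
Integrate by parts $k-1$ times, and then use $|du|\le2\delta(u)\,d\rho(u)$.
\end{proof}

By \eqref{apriori} and \eqref{transport}, for each $r>0$ there is a constant $C(r)$ such that
\begin{equation}\label{compact}
|P_x-P_{z_*}|\le C(r)\ \text{ in }\Omega,\quad\text{whenever }x\in\Omega\text{ and }\delta(x)\ge r.
\end{equation}

Now fix $\eta\in(0,\frac12]$, and call a point $x\in\Omega$ \emph{high} if $|f|>1$ in $D(x,\eta\delta(x))$. Our last lemma explains where the iterated logarithm comes from. Its constants depend on $\eta$.

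\begin{lemma}\label{link}
Suppose that $L\ge3$, that $\rho(x,y)\le\log L$, that $\delta(x),\delta(y)\le e^{-L/3}$, and that $x$ is high. Then the following hold.
\begin{enumerate}[(a)]
\item We have $|f-P_x|\le C$ in $D(y,\delta(y)/2)$.
\item If $y$ is also high, then
\[
|P_y(z)-P_x(z)|\le Ce^{-c\sqrt L}\Big(1+\frac{|z-x|}{\delta(x)}\Big)^{k-1},\quad\text{for }z\in\C.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{spread}
q(u)\le C\exp\big(-cLe^{-\rho(x,u)}\big),\quad\text{for }u\in\Omega.
\end{equation}
In $D(x,\eta\delta(x))$ we have $\min_{1\le j\le k}|f^{(j)}|\le1$. Applying Lemma~\ref{local} to $f'$, with $n=k-1$, we find that $q\le C\delta(x)\le Ce^{-L/3}$ in $D(x,\eta\delta(x)/2)$.

Put $b=e^{\rho(x,u)}$, and let $\Psi$ be a conformal map of the right half-plane onto $\Omega$ such that $\Psi(1)=u$ and $\Psi(b)=x$. Consider the holomorphic function
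\[
H(\xi)=f^{(k)}(\Psi(\xi))\Psi'(\xi)^k.
\]
Its modulus is within a factor $2^k$ of $q(\Psi(\xi))/(\re\xi)^k$. So, by \eqref{koebe} and \eqref{apriori}, there are constants $C_1$ and $c_1\in(0,\frac12)$ such that $|H|\le C_1$ in the half-plane $\re\xi>\frac12$, and $|H|\le C_1e^{-L/3}$ in the disc $\Delta=\overline{D(b,c_1b)}$. If $1\in\Delta$, then \eqref{spread} follows at once. Otherwise we use the Green function of this half-plane,
\[
g(\xi)=\log\Big|\frac{\xi+b-1}{\xi-b}\Big|,
\]
which satisfies $g\le C$ on $\partial\Delta$ and $g(1)\ge1/b$. By the maximum principle, $\log|H/C_1|\le-cLg$ outside $\Delta$. Taking $\xi=1$ gives \eqref{spread}.

To prove (a), let $z\in D(y,\delta(y)/2)$, and let $u$ be the point of $[x,y]$ at hyperbolic distance $t$ from $y$. Then $\rho(x,u)\le\log L-t$, so $q(u)\le C\exp(-ce^t)$. Also $|z-u|\le2e^{2t}\delta(u)$, by \eqref{koebe}. So \eqref{transport} gives
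\[
|P_y(z)-P_x(z)|\le C\int_0^\infty\exp(-ce^t)e^{2(k-1)t}\,dt\le C,
\]
and (a) follows from \eqref{apriori}.

In case (b), each $u\in[x,y]$ is within hyperbolic distance $\frac12\log L$ of $x$ or $y$, and \eqref{spread} applies to both points. Hence $q(u)\le Ce^{-c\sqrt L}$. By \eqref{koebe}, we have $|z-u|/\delta(u)\le L^2(1+|z-x|/\delta(x))$. The result follows from \eqref{transport}, after reducing $c$ to absorb a power of $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quant}]
Let $w\in\Omega$, and write $\|P\|_r$ for the maximum of $|P|$ on $\overline{D(w,r)}$. We use three facts about a non-zero polynomial $P$ of degree less than $k$, with zero set $Z$.
\begin{enumerate}[(i)]
\item There is $c_0=c_0(k)\in(0,\frac12)$ such that $\max_E|P|\ge2c_0\|P\|_r$ for each continuum $E\subset\overline{D(w,2r)}$ of diameter at least $r$.
\item There is $\eps=\eps(k)\in(0,1)$ such that, if $|u-w|\le4r$ and $|P(u)|\ge c_0\|P\|_r$, then $\dist(u,Z)\ge\eps r$.
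\item If $|u-w|\le6r$ and $\dist(u,Z)\ge sr$, where $s>0$, then $|P(u)|\ge c(k,s)\|P\|_r$.
\end{enumerate}
These follow, respectively, from Lagrange interpolation at $k$ points of $E$ that are at least $r/k$ apart, from the bound $\|P'\|_{5r}\le C\|P\|_r/r$, and from factorising $P$.

Let $\eps'$ and $r_*$ be given by Lemma~\ref{chain} for this $\eps$, and put $\eta=\eps'/18$. We reduce $r_*$ as necessary, by an amount depending only on $\Omega$, $k$ and $z_*$. In particular, we assume that $10r_*\le\min\{\delta_0,\delta(z_*)\}$. By \eqref{compact}, we can assume that $\delta(w)<r_*$. We also assume that $M=|f(w)|$ exceeds a large constant, and we must show that $|f(w)-P_{z_*}(w)|\le C$. The constants below are independent of $w$ and $M$.

Put $r_n=2^n\delta(w)/4$ and $L_n=2\log(1/r_n)$, and let $N$ be the last index such that $r_N\le r_*$. For $0\le n\le N$, let $\Gamma_n$ be the subarc of $[w,z_*]$ from its first point at distance $r_n$ from $w$ to its first point at distance $2r_n$ from $w$.

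If $z\in\Gamma_n$, then $\delta(z)\le6r_n$, and so $|z-z_*|\ge r_n$. There is also a point $z'\in[w,z]$ with $|z-z'|\ge r_n/2$. Applying Lemma~\ref{john} to $[z',z_*]$, we obtain
\begin{equation}\label{fat}
\delta(z)\ge cr_n/L_n,\quad\text{for }z\in\Gamma_n.
\end{equation}

Put $x_{-1}=w$ and, for $0\le n\le N$, let $x_n$ be a point of $\Gamma_n$ at which $|P_{x_{n-1}}|$ is greatest. We claim that
\begin{equation}\label{claim}
\|P_{x_n}-P_{x_{n-1}}\|_{2r_n}\le e_n,\quad\text{for }0\le n\le N,
\end{equation}
where $e_0=C$ and $e_n=C\exp(-c\sqrt{L_{n-1}})$ for $n\ge1$. Since the numbers $r_n\le r_*$ form a geometric progression, $\sum e_n$ is at most a constant $C_2$. So the claim gives $|f(w)-P_{x_N}(w)|\le C_2$. Since $r_N>r_*/2$, the theorem then follows from \eqref{fat} and \eqref{compact}.

For $n=0$, the claim follows from \eqref{apriori} and \eqref{transport}, because $|x_0-w|\le\delta(w)/2$. Suppose that it holds up to some index $n<N$, and write $P=P_{x_n}$, $r=r_n$ and $L=L_n$. Then $\|P\|_r\ge|P(w)|\ge M-C_2$. Since $M$ is large, (i) gives
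\[
|P(x_n)|\ge2c_0\|P_{x_{n-1}}\|_r-e_n\ge2c_0\|P\|_r-2C_2\ge c_0\|P\|_r,
\]
and also $|P(x_{n+1})|\ge c_0\|P\|_r$. By (ii) and \eqref{fat}, we can apply Lemma~\ref{chain} to $[x_n,x_{n+1}]$ and the zero set of $P$. Let $u_0,\dots,u_p$ be the resulting points, and put $\Delta_i=D(u_i,\eta\delta(u_i))$. We have $\delta(u_i)\le9r\le e^{-L/3}$, so $\Delta_i$ has radius at most $\eps'r/2$. Hence, by (iii),
\begin{equation}\label{big}
|P|\ge c(M-C_2)\quad\text{in each disc }\Delta_i.
\end{equation}

By \eqref{apriori} and \eqref{big}, the point $u_0$ is high. Suppose that $u_0,\dots,u_i$ are high. Then Lemma~\ref{link}(b) gives
\begin{equation}\label{sum}
\|P_{u_i}-P\|_{6r}\le L^{11}\cdot Ce^{-c\sqrt L}(1+11L^5)^{k-1}\le Ce^{-c\sqrt L/2}.
\end{equation}
If $i<p$, then \eqref{sum} and Lemma~\ref{link}(a) show that $|f-P|\le C$ in $\Delta_{i+1}$. Since $M$ is large, it follows from \eqref{big} that $u_{i+1}$ is high. Thus all the points $u_i$ are high, and \eqref{sum} with $i=p$ is the claim for $n+1$.
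\end{proof}

\section{Proofs of Lemma~\ref{john} and Lemma~\ref{chain}}\label{S3}
We need two known properties of geodesics in simply connected domains. There are absolute constants $K_1,K_2\ge1$ such that, for each curve $\sigma\subset\Omega$ from $x$ to $y$, the following hold.
\begin{enumerate}[(G1)]
\item If $z\in[x,y]$, then $\sigma$ meets $\overline{D(z,K_1\delta(z))}$.
\item The Euclidean length of $[x,y]$ is at most $K_2$ times that of $\sigma$.
\end{enumerate}
Property (G2) is the theorem of Gehring and Hayman \cite{GH}. To see (G1), suppose that $z\notin\sigma$, and map $\Omega$ to $\D$ so that $z$ goes to $0$ and $[x,y]$ goes into the real axis. The image of $\sigma$ and its reflection together separate $0$ from $\partial\D$. So Brownian motion from $z$ hits $\sigma$ before leaving $\Omega$ with probability at least $\frac12$. By Beurling's projection theorem \cite[Chapter III]{GM}, it travels a distance $K\delta(z)$ before leaving $\Omega$ with probability $O(K^{-1/2})$. This gives (G1).

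Throughout this section we suppose that every bottleneck has depth less than $K_0$, where $K_0\ge2$.

\begin{proof}[Proof of Lemma~\ref{john}]
Write $\delta=\delta(z)$, and put $r=2K_1\delta\log(1/\delta)$, $D_0=D(z,K_1\delta)$ and $D=D(z,r)$. If $\delta$ is small, then $K_1\delta<r<1/e$. Suppose that $x$ and $y$ both lie outside $K_0D$. Let $A_0$ be the component of $\Omega\setminus\overline{D_0}$ containing $x$, let $A=A_0\setminus\overline D$, and let $B$ be the rest of $\Omega\setminus\overline D$. Then $y\in B$, by (G1), so we have a splitting of depth at least $K_0$.

Every curve in $\Omega$ from $A$ to $B$ meets $\overline{D_0}$, and so crosses $D\setminus\overline{D_0}$ twice. Its hyperbolic length is therefore at least
\[
2\int_{K_1\delta}^r\frac{ds}{2(\delta+s)}\ge\log\frac r{2K_1\delta}=\log\log\frac1\delta\ge\log\log\frac1r.
\]
So the splitting is a bottleneck, which is a contradiction. Hence $\min\{|x-z|,|y-z|\}\le K_0r$.
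\end{proof}

\begin{proof}[Proof of Lemma~\ref{chain}]
Put $\Lambda=2K_0+2K_1+2\pi K_2+2$. We first group the points of $Z$ into clusters. There are at most $k^2$ numbers of the form $|\alpha-\beta|$, with $\alpha\ne\beta$, or $\delta(\alpha)$, where $\alpha,\beta\in Z$. So we can choose
\[
R\in\{\eps r\Lambda^{-5i}:1\le i\le k^2+1\}
\]
such that none of them lies in $[R/\Lambda^2,\Lambda^2R]$. Let $Z'$ be a maximal subset of $Z$ whose points are more than $\Lambda^2R$ apart, and put $D_a=D(a,R)$, for $a\in Z'$. Each point of $Z$ is within $R/\Lambda^2$ of $Z'$. The discs $\Lambda D_a$ have disjoint closures, which contain neither $x$ nor $y$. Put
\[
\Sigma=\{u\in\Omega\cap D(w,5r):\delta(u)\ge r/L^5,\ \dist(u,Z')\ge R/\Lambda\}.
\]
Points of $\Sigma$ are at distance at least $R/(2\Lambda)\ge\eps'r$ from $Z$, for a suitable $\eps'$.

Say that two points are \emph{linked} if they are joined by a finite sequence in $\Sigma$ whose steps have hyperbolic length at most $\log L$. It is enough to show that $x$ and $y$ are linked. Indeed, in a shortest sequence, non-consecutive points are at hyperbolic distance more than $\log L>\log3$, and so at Euclidean distance at least $r/(2L^5)$. Comparing areas gives $p\le CL^{10}\le L^{11}$, if $r_*$ is small.

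Call a component $W$ of one of the sets $\Omega\cap D_a$ an \emph{obstacle} if it contains a point of $[x,y]$ within $R/\Lambda$ of $a$. There are finitely many obstacles, by compactness, and their closures in $\Omega$ are disjoint. Points of $[x,y]$ outside the obstacles lie in $\Sigma$. We travel along $[x,y]$ from $x$. When we meet the closure of an obstacle $W\subset D_a$, at a point $x'$, we skip to the last point $y'$ of $[x,y]$ in $\overline W$, and continue from there. It remains to show that each such pair $x',y'\in\partial D_a$ is linked. If $\delta(a)>\Lambda^2R$, then $W=D_a$ and $\rho(x',y')\le1$, so we can assume that $\delta(a)<R/\Lambda^2$.

The set $\Omega\cap\partial W$ is then a union of arcs $\sigma_j$ of $\partial D_a$, each of which is a crosscut of $\Omega$. Let $\Omega_j$ be the component of $\Omega\setminus\sigma_j$ that does not contain $W$. Since $\Omega$ is simply connected, the sets $\Omega_j$ are disjoint, and their union is $\Omega\setminus\overline W$. Number the arcs so that $x'\in\sigma_{j_0}$ and $y'\in\sigma_{j_1}$. Clearly $y\in\Omega_{j_1}$. The route travelled before $x'$, together with the closures of the obstacles already skipped, is connected and misses $\overline W$. Hence $x\in\Omega_{j_0}$.

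Call a point of $\sigma_j$ \emph{good} if $\delta\ge r/L^3$ there. The points $x'$ and $y'$ are good. We claim that two good points $u,v$ of the same arc $\sigma_j$ are linked, because $[u,v]\subset\Sigma$. Let $z\in[u,v]$. By (G2), we have $z\in\Lambda D_a\subset D(w,5r)$. If $|z-a|<R/\Lambda$, then $\delta(z)\le2R/\Lambda$, and (G1) would force $\sigma_j$ to meet $D_a$, which is impossible. Finally, if $\delta(z)<r/L^5$, then Lemma~\ref{john} gives
\[
r/L^3\le\min\{\delta(u),\delta(v)\}\le C\delta(z)\log(1/\delta(z))\le Cr/L^4,
\]
which is false if $r_*$ is small. This proves the claim.

Let $J$ be the set of indices $j$ such that $\sigma_j$ contains a good point linked to $x'$. Then $j_0\in J$, and we need only show that $j_1\in J$. If not, then
\[
A=\bigcup_{j\in J}\Omega_j\setminus\overline{2D_a}\quad\text{and}\quad B=\bigcup_{j\notin J}\Omega_j\setminus\overline{2D_a}
\]
form a splitting by $2D_a$. It has depth at least $K_0$, because $x\in A$ and $y\in B$, so it is not a bottleneck. Hence there exist $u\in A$ and $v\in B$ with
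\[
\rho(u,v)<\log\log\frac1{2R}\le\log L.
\]
The geodesic $[u,v]$ contains a point $u'$ of an arc with index in $J$, and a point $v'$ of an arc with index not in $J$. By \eqref{koebe}, we have $R\le|u-u'|\le\delta(u')L^2$. So $u'$ is good if $r_*$ is small, and similarly $v'$ is good. By the claim, $u'$ is linked to $x'$. Since $\rho(u',v')\le\log L$, so is $v'$. This contradicts the definition of $J$.
\end{proof}

\section{Proof of the second part of Theorem~\ref{main}}\label{S4}
The fact that (b) implies (c) is a consequence of the following.

\begin{theorem}\label{construct}
Suppose that $\Omega$ has bottlenecks of arbitrarily large depth, and that $m\ge3$. Then there is an unbounded holomorphic function $f$ on $\Omega$ such that $\min\{|f|,|f^{(m)}|\}\le1$.
\end{theorem}

We use cut-off functions and Cauchy transforms, in the manner of Vitushkin's localisation \cite[Chapter VIII]{Gamelin}. Fix a smooth function $\theta:[0,\infty)\to[0,1]$ that is $0$ on $[0,2]$ and $1$ on $[3,\infty)$. For a bounded function $\phi$ on $\Omega$, put
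\[
\CT\phi(z)=\frac1\pi\int_\Omega\frac{\phi(u)}{z-u}\,dA(u),
\]
so that $\db\CT\phi=\phi$ in $\Omega$. If $|\phi|\le b/t$ and $\phi$ vanishes outside $\overline{D(a,3t)}$, then
\begin{equation}\label{cauchy}
|\CT\phi(z)|\le\frac{Cbt}{t+|z-a|}\ \text{ in }\C,\qquad|(\CT\phi)^{(j)}(z)|\le C_jbt^{-j}\ \text{ for }|z-a|\ge4t.
\end{equation}

The next lemma allows us to change a function almost freely on one side of a bottleneck.

\begin{lemma}\label{model}
There is an absolute constant $K\ge4$ with the following property. Let $s\in(0,1)$, and let $A,B$ be a bottleneck given by a disc $D=D(a,r)$ with $4Kr<s$. Suppose that $p$ is bounded and holomorphic in $\Omega$, and that $|p|\le\beta$ in $\Omega\cap4KD$. Then there is a bounded holomorphic function $F$ on $\Omega$ such that, for $0\le j\le m$,
\begin{enumerate}[(a)]
\item $|(F-p)^{(j)}|\le C\beta r$ in $B\setminus4KD$;
\item $|F^{(j)}|\le C\beta r$ in $A\setminus D(a,4s)$;
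\item $|F(z)|\le C\beta r/(r+|z-a|)$ in $A\cup(\Omega\cap4KD)$.
\end{enumerate}
Here $C$ depends only on $\Omega$, $m$ and $s$.
\end{lemma}

\begin{proof}
Write $\theta_t(z)=\theta(|z-a|/t)$, $L=\log(1/r)$ and $N=m+1$. For $t\ge r$, the functions $\mathbf 1_A\theta_t$ and $\mathbf 1_B\theta_t$ are smooth in $\Omega$.

We first construct a weight. Let $\psi=\mathbf 1_B\theta_r$, let $g=\log\coth(\rho/2)$ be the Green function of $\Omega$, and put
\[
h(z)=\psi(z)+\frac1{2\pi}\int_\Omega g(z,u)\Delta\psi(u)\,dA(u).
\]
Then $h$ is harmonic in $\Omega$. The integral tends to $0$ at $\partial\Omega$, because $\Delta\psi$ is bounded, and so $h\ge0$. Now $|\Delta\psi|\le Cr^{-2}$, and $\Delta\psi$ vanishes outside $B\cap\overline{3D}$. Hence
\[
|h(z)-\psi(z)|\le C\sup\{g(z,u):u\in B\cap\overline{3D}\},
\]
where $C$ is absolute.

We have $g\le3e^{-\rho}$ when $\rho\ge1$. If $z\in A$, then $\rho(z,u)\ge\log L$ for all $u\in B$, and so $h(z)\le C/L$. If $|z-a|\ge Kr$, then \eqref{koebe} gives $e^{2\rho(z,u)}\ge(K-3)/4$ for $u\in\Omega\cap\overline{3D}$. So $h\ge\frac12$ in $B\setminus KD$, for a suitable absolute constant $K\ge4$. (Note that $L>e$, since $r<1/16$.) Since $\Omega$ is simply connected, there is a holomorphic function $G$ with $|G|=e^{-2NLh}$. It satisfies
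\begin{equation}\label{weight}
|G|\le1\ \text{ in }\Omega,\qquad|G|\ge c\ \text{ in }A,\qquad|G|\le r^N\ \text{ in }B\setminus KD.
\end{equation}

We now make three corrections, using the cut-off functions
\[
\chi_1=1-\mathbf 1_A\theta_r,\qquad\chi_2=1-\theta_s,\qquad\chi_3=1-\mathbf 1_B\theta_{Kr}.
\]
First put $E_1=-G\,\CT(p\,\db\chi_1/G)$, so that $\chi_1p+E_1$ is holomorphic in $\Omega$. Since $\db\chi_1$ vanishes outside $A\cap\overline{3D}$, it follows from \eqref{cauchy} and \eqref{weight} that
\[
|E_1(z)|\le\frac{C\beta r|G(z)|}{r+|z-a|}.
\]

Next we remove $E_1$ far from $a$. Put
\[
E_2=-(z-a)^N\,\CT\big((z-a)^{-N}E_1\db\chi_2\big)\quad\text{and}\quad E=\chi_2E_1+E_2.
\]
Since $\chi_2=1$ wherever $\db E_1\ne0$, we have $\db E=\db E_1$. By \eqref{cauchy},
\[
|E_2(z)|\le C\beta r|z-a|^N\ \text{ in }\Omega,\qquad|E_2^{(j)}|\le C\beta r\ \text{ in }\Omega\setminus D(a,4s),
\]
for $0\le j\le m$. In particular, $|E|\le C\beta r^N$ wherever $\db\chi_3\ne0$.

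Finally we remove $E$ from $B$. Put
\[
E_3=-\CT(E\,\db\chi_3)\quad\text{and}\quad F=\chi_1p+\chi_3E+E_3.
\]
Since $\chi_3=1$ wherever $\db E\ne0$, the function $F$ is holomorphic in $\Omega$, and it is clearly bounded. By \eqref{cauchy}, we have $|E_3|\le C\beta r^N$ everywhere, and $|E_3^{(j)}|\le C\beta r^{N-j}\le C\beta r$ outside $4KD$, for $0\le j\le m$.

In $B\setminus\overline{3KD}$ we have $F=p+E_3$, which gives (a). In $A\setminus\overline{D(a,3s)}$ we have $F=E_2+E_3$, which gives (b). For (c), add the estimates for $E_1$, $E_2$ and $E_3$, and note that $\chi_1p$ vanishes in $A\setminus3D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{construct}]
Take bottlenecks of depth greater than $n$, given by discs $D_n=D(a_n,r_n)$, for $n\in\N$. Since $\Omega$ is bounded, $r_n\to0$. After passing to a subsequence and translating, we can assume that $a_n\to0$.

We construct functions $f_\nu(z)=zg_\nu(z)$, with $g_\nu$ bounded and holomorphic in $\Omega$, and points $w_\nu\in\Omega$ for $\nu\ge2$, such that
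\begin{equation}\label{induct}
\min\{|f_\nu|,|f_\nu^{(m)}|\}\le1-2^{-\nu}\ \text{ in }\Omega,\qquad|f_\nu(w_\nu)|\ge\nu.
\end{equation}
Start with $g_1=0$, and suppose that $g_\nu$ has been found. Let $X_\nu\subset\Omega$ be a compact connected set that contains the points $w_\mu$ chosen so far, and all points of $\Omega$ at which $\delta\ge1/\nu$. Choose $s\in(0,1)$ such that $|f_\nu|\le\frac14$ in $\Omega\cap D(0,5s)$. We take $\eps>0$ small, depending on $s$ and $\nu$, and then take $n$ large.

Write $D=D(a,r)$ for $D_n$. For large $n$ we have $|a|<s$ and $4Kr<s$. Also $\overline D$ misses $X_\nu$, so we can label the two sides of the bottleneck so that $X_\nu\subset A$. Put
\[
Q(z)=\frac{\eps(z-a)}{r(|a|+r)}\quad\text{and}\quad p=Q-g_\nu.
\]
For large $n$ we can apply Lemma~\ref{model} with $\beta=5K\eps/(|a|+r)$. Put $g_{\nu+1}=g_\nu+F$. Note that $\beta r\le5K\eps$ and that $|z|r/(r+|z-a|)\le|a|+r$. Since $zQ(z)$ is quadratic and $m\ge3$, the lemma gives the following, with $C$ independent of $\eps$ and $n$.
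\begin{enumerate}[(i)]
\item In $B\setminus4KD$, we have $|f_{\nu+1}-zQ|\le C\eps$ and $|f_{\nu+1}^{(m)}|\le C\eps$.
\item In $A\setminus D(a,4s)$, we have $|f_{\nu+1}^{(m)}-f_\nu^{(m)}|\le C\eps$.
\item In $A\cup(\Omega\cap4KD)$, we have $|f_{\nu+1}-f_\nu|\le C\eps$.
\end{enumerate}
Choose $\eps$ so that $C\eps\le2^{-\nu-1}$. The first inequality in \eqref{induct} then holds for $f_{\nu+1}$ in $B\setminus4KD$, by (i), and in $A\setminus D(a,4s)$, by (ii) and (iii). All other points of $\Omega$ lie in $D(0,5s)$ and are covered by (iii), so $|f_{\nu+1}|\le\frac14+C\eps\le\frac12$ there.

Since $\Omega$ is connected and the depth exceeds $n$, the set $B$ meets every circle $|z-a|=t$ with $r<t\le nr$. Choose $w_{\nu+1}\in B$ on this circle, where $t=nr/4$ if $|a|\ge nr/2$, and $t=nr$ otherwise. In both cases $|w_{\nu+1}|\ge(|a|+r)/4$. So, for large $n$, (i) gives
\[
|f_{\nu+1}(w_{\nu+1})|\ge\eps n/16-1\ge\nu+1.
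\]
This completes the induction.

By (iii), we have $|f_{\nu+1}-f_\nu|\le2^{-\nu-1}$ on $X_\nu$. So $f_\nu$ converges locally uniformly to a holomorphic function $f$. By \eqref{induct}, we have $\min\{|f|,|f^{(m)}|\}\le1$ in $\Omega$ and $|f(w_\nu)|\ge\nu-1$.
\end{proof}

\section{Proofs of Theorem~\ref{cusp} and Theorem~\ref{strict}}\label{S5}
Suppose that $\Omega$ is a John domain, in the sense that each $z\in\Omega$ is joined to $z_*$ by a curve on which $\delta(u)\ge c|u-z|$. If $D(a,r)$ gives a splitting and $|z-a|>(1+2/c)r$, then this curve misses $\overline{D(a,r)}$. So no splitting has depth greater than $1+2/c$. In particular, Theorem~\ref{quant} applies to a square. We use this in the following form.

\begin{lemma}\label{square}
Suppose that $S$ is an open square, that $p_1,\dots,p_k$ are distinct points of $\overline S$, and that $M>0$. Then the holomorphic functions that satisfy \eqref{min} in $S$, and that have limits of modulus at most $M$ at $p_1,\dots,p_k$, are uniformly bounded in $S$.
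\end{lemma}

\begin{proof}
Suppose that $f_n$ are such functions and that $\sup_S|f_n|\to\infty$. Let $T_n$ be the Taylor polynomial of $f_n$ of degree $k-1$ at the centre of $S$. By Theorem~\ref{quant}, at each point of $S$ we have $|f_n|\le C$ or $|f_n-T_n|\le C$. By \eqref{apriori}, we can assume that the second alternative holds throughout a fixed disc $\Delta\subset S$.

It follows that $M_n=\sup_S|T_n|\to\infty$. Along a subsequence, $T_n/M_n$ tends to a non-zero polynomial $T$ of degree less than $k$, and so $T(p_j)\ne0$ for some $j$. Join a point of $\Delta$ to $p_j$ by an arc in $S\cup\{p_j\}$ that avoids the zeros of $T$. Then $T_n\to\infty$ uniformly on this arc, so for large $n$ the two alternatives are mutually exclusive there. By connectedness, the second holds along the whole arc. Hence $|T_n(p_j)|\le M+C$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cusp}]
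Suppose first that $f$ satisfies \eqref{min} in $\Omega_\varphi$, with $k=2$. We show that $f$ is bounded on the interval $(0,2)$. Let $x\in(0,2)$ be such that $|f(x)|>4$ and $b=|f'(x)|>10$. Let $I$ be the maximal interval containing $x$ on which $|f|>1$ and $|f'|>1$. On $I$ we have $|f''|\le1$, and so $|f'-f'(x)|\le2$.

If both endpoints of $I$ lie in $(0,2)$, then $|f|=1$ at both. This gives $(b-2)|I|\le2$, and hence $|f(x)|\le1+(b+2)|I|\le4$, which is false. So $I$ ends at $0$ or $2$. There are at most two such intervals, and $f'$ is bounded on each. Thus $f'$ is bounded on the part of $(0,2)$ where $|f|>4$, and it follows that $f$ is bounded on $(0,2)$.

Now $\Omega_\varphi$ is the union of the squares $x+\varphi(x)S$, where $S$ has vertices $\pm1,\pm i$. Applying Lemma~\ref{square} to the functions $f(x+\varphi(x)z)$, with $p_1=0$ and $p_2=\frac12$, we find that $f$ is bounded. Hence $\Omega_\varphi\in\RR_2$.

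Next suppose that \eqref{cuspcond} fails. Then there are sequences with $0<x_n\le\eps_n\to0$ and $\varphi(x_n)\le\eps_nx_n/\log\log(1/x_n)$. Put $r=\sqrt{\eps_n}\,x_n$ and $D=D(x_n/2,r)$. For large $n$, the disc $D$ contains all points of $\Omega_\varphi$ with $|\re z-x_n/2|\le r/2$, and $\delta\le\varphi(x_n)$ at these points. The parts of $\Omega_\varphi\setminus\overline D$ to the left and right of this strip form a splitting of depth at least $1/(2\sqrt{\eps_n})$. Since $r\ge x_n^{3/2}$, the hyperbolic distance between them is at least
\[
\frac r{2\varphi(x_n)}\ge\frac{\log\log(1/x_n)}{2\sqrt{\eps_n}}\ge\log\log\frac1r,
\]
for large $n$. So $\Omega_\varphi$ is not a Rubel domain, by Theorem~\ref{main}.

Finally, suppose that \eqref{cuspcond} holds, so that $\varphi(x)\ge cx/\log\log(100/x)$ for $0<x\le1$. Consider a splitting $A,B$ by a disc $D$ of radius $r$, with depth greater than a large constant $K$. Then $r$ is small, so we can assume that $1\in A$. Take $z=x+iy\in B\setminus KD$; by symmetry we can assume that $x\le1$. Join $z$ to $1$ by the vertical segment from $z$ to $x$, followed by the real segment from $x$ to $1$.

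On the vertical segment we have $\delta(u)\ge|u-z|/\sqrt2$, so this segment misses $\overline D$. Hence the path meets $\overline D$ in a real interval $I$ of length at most $2r$, and passes there from $B$ to $A$. For $u\in I$ we have $(K-1)r\le|u-z|\le u$, and so
\[
\delta(u)\ge\frac{\varphi(u)}{\sqrt2}\ge\frac{c(K-1)r}{\sqrt2\log\log(1/r)}.
\]
If $K$ is large, then the hyperbolic length of $I$ is less than $\log\log(1/r)$, and the splitting is not a bottleneck. So $\Omega_\varphi$ is a Rubel domain, by Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{strict}]
Our domain consists of a large square and a sequence of small squares, each joined to the large one by $k$ narrow doors. For $n\ge1$ and $1\le j\le k$, put
\[
S_0=(0,1)\times(-1,0),\qquad S_n=(4^{-n},2\cdot4^{-n})\times(0,4^{-n}),\qquad p_{n,j}=4^{-n}\Big(1+\frac j{k+1}\Big).
\]
Let $\Omega$ be the union of the squares $S_n$, $n\ge0$, and the real intervals $(p_{n,j}-\ell_n,p_{n,j}+\ell_n)$, where the small numbers $\ell_n>0$ are chosen below. If $k=1$, then $\Omega$ is simply connected.

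Suppose that $f$ satisfies \eqref{min} in $\Omega$. Then $f$ is bounded in $S_0$, by Theorem~\ref{quant}, and so also on the doors. The functions $f(4^{-n}(1+z))$ satisfy \eqref{min} in the square $(0,1)\times(0,1)$, and are uniformly bounded at the $k$ points $j/(k+1)$. By Lemma~\ref{square}, $f$ is bounded in $\Omega$. Hence $\Omega\in\RR_k$.

Now let $T_n$ be a constant multiple of $\prod_j(z-p_{n,j})$ such that $\sup_{S_n}|T_n|=n$. Choose $d_n<4^{-n}/(4k+4)$ such that $|T_n|\le1$ in $U_n=\bigcup_jD(p_{n,j},d_n)$. Note that $U_n$ meets no small square other than $S_n$. For $\ell_n<d_n/4$, put
\[
\chi_n(z)=\mathbf 1_{S_n}(z)\prod_{j=1}^k\theta\big(|z-p_{n,j}|/\ell_n\big)\quad\text{and}\quad E_n=\CT(T_n\db\chi_n).
\]
The function $\chi_n$ is smooth in $\Omega$. Moreover, $T_n\db\chi_n$ is bounded independently of $\ell_n$, and vanishes outside the discs $D(p_{n,j},3\ell_n)$. So we can take $\ell_n$ so small that $|E_n|\le2^{-n}$ everywhere, and $|E_n^{(k+1)}|\le2^{-n}$ outside $U_n$. Then
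\[
f=\sum_{n\ge1}(\chi_nT_n-E_n)
\]
is holomorphic and unbounded in $\Omega$. Since $T_n$ has degree $k$, we have $|f^{(k+1)}|\le1$ in each set $S_n\setminus U_n$, $n\ge1$. At all other points of $\Omega$ we have $|f|\le2$. Hence $\Omega\notin\RR_{k+1}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BRS} K. F. Barth, P. J. Rippon and D. J. Sixsmith, \emph{The MacLane class and the Eremenko-Lyubich class}, arXiv:1611.03292.

\bibitem{Bishop} C. J. Bishop, \emph{Models for the Eremenko--Lyubich class}, J. Lond. Math. Soc. (2) \textbf{92} (2015), 202--221.

\bibitem{Gamelin} T. W. Gamelin, \emph{Uniform algebras}, Prentice-Hall, 1969.

\bibitem{GM} J. B. Garnett and D. E. Marshall, \emph{Harmonic measure}, Cambridge University Press, 2005.

\bibitem{GH} F. W. Gehring and W. K. Hayman, \emph{An inequality in the theory of conformal mapping}, J. Math. Pures Appl. (9) \textbf{41} (1962), 353--361.

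\bibitem{Gordon} A. Ya. Gordon, \emph{Strong unboundedness of unbounded analytic functions}, Proc. Amer. Math. Soc. \textbf{122} (1994), 525--529.

\bibitem{HL} W. K. Hayman and E. F. Lingham, \emph{Research problems in function theory: fiftieth anniversary edition}, Springer, 2019.

\bibitem{Hinchliffe} J. D. Hinchliffe, \emph{Unbounded analytic functions on plane domains}, Mathematika \textbf{50} (2003), 207--214.

\bibitem{LR} J. Langley and L. A. Rubel, \emph{Some problems about unbounded analytic functions}, in: Linear and complex analysis problem book, Lecture Notes in Math. 1043, Springer, 1984, 595--596.

\bibitem{MacLane} G. R. MacLane, \emph{Exceptional values of $f^{(n)}(z)$, asymptotic values of $f(z)$, and linearly accessible asymptotic values}, in: Mathematical essays dedicated to A. J. Macintyre, Ohio University Press, 1970, 271--288.

\bibitem{MacMahon} C. MacMahon, \emph{On simply connected domains supporting an unbounded analytic function with bounded derivative}, arXiv:2609.20607.
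\end{thebibliography}
\end{document}
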